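\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}
\title{An Asymptotic Formula for Chain Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an asymptotic formula for the number of partitions in which each part divides the next. Its ratio to the number of binary partitions, which Erd\H{o}s and Loxton showed to be bounded, does not tend to a limit.
\end{abstract}
\maketitle

A chain partition of $n$ is a representation $n=a_1+a_2+\dots+a_k$ by positive integers with $a_1\mid a_2\mid\dots\mid a_k.$ Repeated parts are allowed. Let $c(n)$ count the chain partitions of $n,$ with $c(0)=1.$ For instance $c(5)=6,$ since $2+3$ is the only partition of $5$ that is not a chain. Removing one copy of the smallest part $d$ and dividing the other parts by $d$ gives
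\[c(n)=\sum_{d\mid n}c\left(\frac nd-1\right)\qquad (n\ge1).\]
This sequence occurs in the enumeration of achiral trees by Harary and Robinson \cite{HR}, and its growth was studied by Erd\H{o}s and Loxton \cite{EL}.

Every partition into powers of $2$ is a chain partition. Let $b(n)$ count these binary partitions. Mahler \cite{Mahler} found the order of magnitude of $b(n),$ and de Bruijn \cite{deBruijn} found an asymptotic formula, which contains a very small periodic fluctuation. For chain partitions the known result is the following.

\begin{theorem}[Erd\H{o}s and Loxton \cite{EL}]\label{ELtheorem}
The ratio $c(n)/b(n)$ lies between two positive constants.
\end{theorem}

This determines $\log c(n)$ up to a bounded error. It leaves open the problem of finding an asymptotic formula, and in particular whether $c(n)/b(n)$ converges. We know of no later work that decides either question.

This paper settles both. We show that
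\[\frac{c(n)}{b(n)}=\Psi\left(\frac{\log_2 n}{n}\right)+O\left(\frac{\log\log n}{\log n}\right)\]
for a function $\Psi$ which satisfies $\Psi(2t)=\Psi(t)$ and is not constant. The formula comes from the circle method, in which only the arc at $1$ matters. The proof that $\Psi$ is not constant comes from the other roots of unity. At a primitive cube root of unity the generating function of $c(n)$ is far larger than that of $b(n),$ and we show that this forces a singularity of $\Psi$ at $2\pi i/3.$

Our saddle point is essentially that of de Bruijn. The use of complex analysis to detect a small multiplicatively periodic term goes back at least to Hardy \cite{Hardy}, and the behavior of products of Mahler's type near roots of unity was studied by Dumas and Flajolet \cite{DF}. The proofs below are self-contained. In particular they do not use Theorem \ref{ELtheorem}.

\section{Statement of Main Theorems}

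It costs nothing to restrict the primes which may divide a part. Fix a set $\PP$ of at least two primes, and let $r<r'$ be its two smallest elements. Let $\NN$ be the set of positive integers all of whose prime factors lie in $\PP,$ and put
\[\NN^*=\{m\in\NN: m>1,\ r\nmid m\},\qquad \gamma=\min\left(1,\log_r\frac{r'}{r}\right).\]
Thus $0<\gamma\le1,$ and the three smallest elements of $\NN$ are $1,$ $r$ and $r^{1+\gamma}.$

From now on $c(n)$ counts the chain partitions of $n$ with all parts in $\NN,$ and $b(n)$ counts the partitions of $n$ into powers of $r.$ The problem of Erd\H{o}s and Loxton is the case in which $\PP$ contains every prime. Implied constants may depend on $\PP,$ and we write $e(x)=e^{2\pi ix}.$

For $\Re t>0$ define
\[C(t)=\sum_{n=0}^\infty c(n)e^{-nt},\qquad B(t)=\sum_{n=0}^\infty b(n)e^{-nt}=\prod_{\nu=0}^\infty\frac1{1-e^{-r^\nu t}},\]
and
\[D(t)=\sum_{m\in\NN^*}e^{-mt}C(mt),\qquad S(t)=\frac{D(t)}{B(rt)}.\]
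All four functions are holomorphic there, because $c(n)$ is at most the number of partitions of $n.$

\begin{prop}\label{Factorization}
The series
\[\Psi(t)=1+\sum_{j\in\mathbb Z}S(r^jt)\]
defines a holomorphic function on $\Re t>0.$ It satisfies $\Psi(rt)=\Psi(t),$ and $\Psi(t)>1$ for $t>0.$ For every $\theta<\pi/2$ we have
\[C(t)=B(t)\left(\Psi(t)+O_\theta(|t|^\gamma)\right)\qquad(|\arg t|\le\theta).\]
\end{prop}

\begin{mydef}\label{DefOmega}
For $\Re t>0$ put $\lambda=\log_r(1/t),$ using the principal branch, and define
\[G(t)=r^{-\lambda(\lambda+1)/2}\prod_{\nu=1}^\infty\frac{t/r^\nu}{1-e^{-t/r^\nu}},\qquad \Omega(t)=\Psi(t)B(t)G(t).\]
\end{mydef}

\noindent We have $G(t/r)=(1-e^{-t/r})G(t)$ and $B(t/r)=B(t)/(1-e^{-t/r}).$ Hence $\Omega(rt)=\Omega(t).$ The function $\Omega$ is holomorphic, and it is positive for $t>0.$

\begin{theorem}\label{Asymptotic}
Define $L>0$ by $Lr^L=n,$ and put $\sigma=r^{-L}=L/n.$ As $n\to\infty,$
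\begin{align}
\frac{c(n)}{b(n)}&=\Psi(\sigma)+O\left(\frac1{\log n}\right),\label{ratio}\\
c(n)&=\Omega(\sigma)\,\frac{r^{L(L-1)/2}\,e^L}{\sqrt{2\pi L}}\left(1+O\left(\frac1{\log n}\right)\right).\label{explicit}
\end{align}
More precisely, with $Y=\pi r^2,$
\begin{equation}\label{powersaving}
c(n)=\left(1+O\left(n^{-\gamma}(\log n)^{5/2}\right)\right)\frac1{2\pi i}\int_{\sigma(1-iY)}^{\sigma(1+iY)}\Psi(t)B(t)e^{nt}\,dt.
\end{equation}
\end{theorem}

\begin{remark}\label{variants}
Since $L=\log_rn+O(\log\log n),$ we may replace $\sigma$ by $(\log_rn)/n$ in \eqref{ratio} if we enlarge the error to $O(\log\log n/\log n).$ The number of chain partitions of $n$ with smallest part $1$ is $c(n-1).$ Its generating function is $e^{-t}C(t),$ and the proof of Theorem \ref{Asymptotic} gives the same three formulas for it.
\end{remark}

\begin{theorem}\label{Singularity}
Let $q\in\PP$ with $q\ne r.$ Then the limit
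\[\kappa_q=\lim_{\epsilon\to0^+}\frac1{C(\epsilon)}\,\Psi\left(\frac{\epsilon+2\pi i}q\right)B\left(\frac{\epsilon+2\pi i}q\right)\]
exists and is not zero. Both $|\Psi|$ and $|\Omega|$ tend to infinity at $(\epsilon+2\pi i)/q$ as $\epsilon\to0^+.$
\end{theorem}

\begin{corr}\label{NoLimit}
Neither $\Psi$ nor $\Omega$ is constant on $(0,\infty).$ The ratio $c(n)/b(n)$ does not converge. Its limit points form the interval $\Psi([1,r]),$ which has positive length.
\end{corr}

\begin{proof}
A holomorphic function which is constant on $(0,\infty)$ is constant on the half plane, and Theorem \ref{Singularity} excludes this for $\Psi$ and $\Omega.$ As $n\to\infty,$ the number $L$ tends to infinity and its successive differences tend to zero. So every residue modulo $1$ is a limit point of $L.$ Now apply \eqref{ratio}.
\end{proof}

\begin{remark}
By periodicity $\Psi$ is a holomorphic function of $w=t^{-2\pi i/\log r}$ on the annulus $\big|\log|w|\big|<\pi^2/\log r.$ Write $\Psi=\sum_{k\in\mathbb Z}\psi_kw^k,$ which for real $t$ is the Fourier series of $\Psi$ in the variable $\log_r t.$ Theorem \ref{Singularity} shows that $\Psi$ is unbounded near the outer circle. Therefore
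\[\limsup_{k\to\infty}|\psi_k|^{1/k}=e^{-\pi^2/\log r}.\]
For $r=2$ this is less than $10^{-6}.$
\end{remark}

\section{Examples}

\subsection{Unrestricted Chains}
Let $\PP$ be the set of all primes. Then $r=2$ and $\gamma=\log_2(3/2)=0.584\dots,$ and $c(1),\dots,c(8)$ are $1,2,3,5,6,10,11,16.$ Theorem \ref{Asymptotic} and Corollary \ref{NoLimit} answer the two questions in the introduction. In this case we can say more about $\Psi.$

\begin{corr}\label{Boundary}
If $\PP$ contains all but finitely many primes, then the imaginary axis is a natural boundary for $\Psi.$
\end{corr}

\begin{proof}
By Theorem \ref{Singularity}, periodicity and complex conjugation, $\Psi$ is unbounded near each point $\pm2\pi ir^j/q$ with $j\in\mathbb Z$ and $q\in\PP\setminus\{r\}.$ The ratio of consecutive primes tends to $1,$ so these points are dense in the axis.
\end{proof}

\subsection{Spherically Symmetric Trees}
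Consider the unlabeled rooted trees with $n$ edges in which any two vertices at the same depth have the same number of children. Such a tree is determined by the sizes of its levels below the root, and these sizes form an arbitrary chain partition of $n.$ So if $L2^L=n,$ the number of these trees is asymptotic to
\[\Omega(2^{-L})\,\frac{2^{L(L-1)/2}\,e^L}{\sqrt{2\pi L}},\]
where $\Omega$ belongs to the set of all primes. The first factor is periodic in $L$ and cannot be replaced by a constant.

\subsection{Chains with Restricted Parts}
For chain partitions into odd parts we have $r=3$ and $\gamma=\log_3(5/3),$ and the comparison is with partitions into powers of $3.$ For $\PP=\{2,3\}$ we obtain the chains with parts $2^a3^b,$ whose analogue with distinct parts was studied by Imbert and Philippe \cite{IP}. Corollary \ref{NoLimit} applies to both. A single prime beyond $r$ is enough to prevent $c(n)/b(n)$ from converging.

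\section{Proof of Proposition \ref{Factorization}}

\noindent We begin with two identities. Sorting chain partitions by their smallest part gives $C(t)=1+\sum_{d\in\NN}e^{-dt}C(dt),$ that is,
\begin{equation}\label{recursion}
(1-e^{-t})C(t)=1+\sum_{d\in\NN,\ d\ge r}e^{-dt}C(dt).
\end{equation}

Next consider a chain partition in which some part is not a power of $r.$ The smallest such part is $r^jm$ for unique $j\ge0$ and $m\in\NN^*.$ The smaller parts form an arbitrary partition into the numbers $1,r,\dots,r^j.$ After removing these and one copy of $r^jm,$ we are left with $r^jm$ times an arbitrary chain partition. Hence
\begin{equation}\label{decomposition}
C(t)=B(t)+\sum_{j=0}^\infty B_j(t)D(r^jt),\qquad B_j(t)=\prod_{\nu=0}^j\frac1{1-e^{-r^\nu t}}=\frac{B(t)}{B(r^{j+1}t)}.
\end{equation}
Put $R=C/B.$ Dividing by $B(t)$ gives
\begin{equation}\label{Rseries}
R(t)=1+\sum_{j=0}^\infty S(r^jt),\qquad R(t)=R(rt)+S(t).
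\end{equation}

The estimates we need for $B$ are collected in the following lemma. Note that $B$ is decreasing and at least $1$ on $(0,\infty).$

\begin{lemma}\label{Bestimates}
Fix $\lambda_0\ge1,$ $\theta<\pi/2$ and $\eta>0.$

\noindent a) For $\sigma>0$ and $1\le\lambda\le\lambda_0$ we have $B(\lambda\sigma)\ll\sigma^{\log_r\lambda}B(\sigma).$ In particular $B(\sigma)\gg_A\sigma^{-A}$ for every $A>0.$

\noindent b) For $|\arg t|\le\theta$ we have $|B(t)|\asymp B(|t|).$

\noindent c) For $\sigma>0$ we have
\[\sum_{d\in\NN,\ d>r}e^{-\eta d\sigma}B(d\sigma)\ll\sigma^\gamma B(r\sigma).\]
\end{lemma}

\begin{proof}
a) This is trivial for $\sigma\ge1.$ For $\sigma<1,$ the ratio $B(\lambda\sigma)/B(\sigma)$ is the product of $(1-e^{-u})/(1-e^{-\lambda u})$ over $u=r^\nu\sigma.$ Each factor is at most $1.$ The factors with $u\le1$ equal $\lambda^{-1}e^{O(u)},$ there are at least $\log_r(1/\sigma)$ of them, and the sum of these $u$ is at most $2.$ For the last statement take $\lambda=r^A.$

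b) The function $\log|1-e^{-u}|-\log(1-e^{-|u|})$ is continuous on the sector. It is $O(|u|)$ for $|u|\le1$ and $O(e^{-|u|\cos\theta})$ for $|u|\ge1.$ So its sum over $u=r^\nu t$ is bounded.

c) We have $\sum_{d\ge1}e^{-\eta d\sigma}\le1/(\eta\sigma),$ which settles the case $\sigma\ge1.$ Let $\sigma<1$ and use part (a). Each of the boundedly many terms with $d<r^3$ is at most $B(r^{1+\gamma}\sigma)\ll\sigma^\gamma B(r\sigma).$ For $d\ge r^3$ we have $B(d\sigma)\ll\sigma^2B(r\sigma),$ so these terms contribute $O(\sigma B(r\sigma))$ in total.
\end{proof}

Now fix $\theta<\pi/2$ and let
\[M(\rho)=\sup\{|R(t)|:|\arg t|\le\theta,\ |t|\ge\rho\}.\]
This is finite for each $\rho>0,$ since $|C(t)|\le C(\rho\cos\theta)$ and $|B(t)|\gg1$ on that set. Let $t$ be a point of the sector with $|t|=\rho.$ Every $m\in\NN^*$ exceeds $r,$ so parts (b) and (c) of Lemma \ref{Bestimates} give
\begin{equation}\label{Sfirst}
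|S(t)|\le\sum_{m\in\NN^*}e^{-m\rho\cos\theta}\,|R(mt)|\,\frac{|B(mt)|}{|B(rt)|}\ll\rho^\gamma M(r\rho).
\end{equation}
By \eqref{Rseries} it follows that $|R(t)|\le(1+O(\rho^\gamma))M(r\rho).$ Therefore
\[M(r^{-k-1})\le\left(1+O(r^{-k\gamma})\right)M(r^{-k})\qquad(k\ge0).\]
The product of these factors converges, so $R$ is bounded on the sector. Returning to \eqref{Sfirst}, and estimating $D$ trivially when $|t|\ge1,$ we obtain
\begin{equation}\label{Sbound}
S(t)\ll_\theta\min\left(|t|^\gamma,\ e^{-|t|\cos\theta}\right)\qquad(|\arg t|\le\theta).
\end{equation}
Hence the series for $\Psi$ converges locally uniformly on $\Re t>0,$ and
\[\Psi(t)-R(t)=\sum_{j=1}^\infty S(t/r^j)\ll_\theta|t|^\gamma.\]
The periodicity of $\Psi$ is clear, and $S(t)>0$ for $t>0.$ This proves the proposition. We also record that
\begin{equation}\label{realcomparison}
B(\sigma)\le C(\sigma)\ll B(\sigma)\qquad(\sigma>0).
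\end{equation}

\section{Proof of Theorem \ref{Asymptotic}}

Let $n$ be large. Cauchy's formula gives
\[c(n)=\frac1{2\pi}\int_{-\pi}^{\pi}C(\sigma+iy)e^{n(\sigma+iy)}\,dy,\]
and the same formula holds for $b(n)$ with $B$ in place of $C.$ The major arc is $|y|\le Y\sigma.$ Recall that $n\sigma=L,$ and put
\[W=\frac{\sigma B(\sigma)e^L}{\sqrt{2\pi L}}.\]
The rest of the circle is controlled by the following lemma, whose proof we postpone to Section \ref{minorproof}.

\begin{lemma}\label{minorarc}
We have
\[\int_{Y\sigma\le|y|\le\pi}\left(|B(\sigma+iy)|+|C(\sigma+iy)|\right)dy\ll\sigma^{1+\gamma}L\,B(\sigma).\]
\end{lemma}

\noindent So the minor arc contributes $O(\sigma^\gamma L^{3/2}W)$ to each of $b(n)$ and $c(n).$

On the major arc write $t=\sigma(1+iv).$ Let $U$ be the set of complex $v$ at distance less than $1/2$ from $[-Y,Y].$ For $v\in U$ the point $t$ lies in a fixed sector $|\arg t|\le\theta<\pi/2,$ and $|t|\asymp\sigma.$ In this sector $u/(e^u-1)$ is $1+O(|u|)$ for $|u|\le1$ and $O(1/|u|)$ for $|u|\ge1.$ Therefore
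\[\frac{tB'(t)}{B(t)}=-\sum_{\nu=0}^\infty\frac{r^\nu t}{e^{r^\nu t}-1}=-L+O(1).\]
It follows that
\[H(v)=(1+iv)^L\,\frac{B(\sigma(1+iv))}{B(\sigma)}\]
has a bounded logarithmic derivative on $U.$ Since $H(0)=1,$ the function $H$ is bounded on $U,$ uniformly in $n.$ By periodicity the same is true of $\Psi(\sigma(1+iv)).$

\begin{lemma}\label{saddle}
If $h$ is holomorphic on $U$ and $|h|\le1$ there, then
\[\frac1{2\pi}\int_{-Y}^Yh(v)\frac{e^{iLv}}{(1+iv)^L}\,dv=\frac{h(0)+O(1/L)}{\sqrt{2\pi L}}.\]
\end{lemma}

\begin{proof}
By Cauchy's estimates $h'(0)\ll1$ and $h(v)=h(0)+h'(0)v+O(v^2)$ on $[-Y,Y].$ The remainder contributes
\[\ll\int_{-\infty}^\infty v^2(1+v^2)^{-L/2}\,dv\ll L^{-3/2}.\]
For the other two terms we extend the integral to the real line, with an error that is exponentially small in $L.$ Fourier inversion for the gamma density gives
\[\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{iLv}}{(1+iv)^a}\,dv=\frac{L^{a-1}e^{-L}}{\Gamma(a)}\qquad(a>1).\]
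For $a=L$ this is $(2\pi L)^{-1/2}(1+O(1/L))$ by Stirling's formula. For $a=L-1$ it is $1-1/L$ times as large. Writing $iv=(1+iv)-1,$ we see that the linear term contributes $O(L^{-3/2}).$
\end{proof}

Let $I$ be the integral in \eqref{powersaving}, including the factor $1/2\pi i.$ Then
\[I=\frac{\sigma B(\sigma)e^L}{2\pi}\int_{-Y}^Y\Psi(\sigma(1+iv))H(v)\frac{e^{iLv}}{(1+iv)^L}\,dv=W\left(\Psi(\sigma)+O(1/L)\right).\]
In particular $I\asymp W.$ By Proposition \ref{Factorization}, the contribution of the major arc to $c(n)$ differs from $I$ by
\[\ll\sigma^{1+\gamma}B(\sigma)e^L\int_{-Y}^Y(1+v^2)^{-L/2}\,dv\ll\sigma^\gamma W.\]
Thus $c(n)=I+O(\sigma^\gamma L^{3/2}W).$ Since $\sigma=L/n$ and $L\asymp\log n,$ this proves \eqref{powersaving}. It also gives
\[c(n)=W\left(\Psi(\sigma)+O(1/L)\right).\]
The same calculation with $1$ in place of $\Psi$ gives $b(n)=W(1+O(1/L)),$ and \eqref{ratio} follows. Finally, Definition \ref{DefOmega} shows that
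\[\sigma\,\Psi(\sigma)B(\sigma)=\Omega(\sigma)\,r^{L(L-1)/2}(1+O(\sigma)),\]
which yields \eqref{explicit}.

\subsection{Proof of Lemma \ref{minorarc}}\label{minorproof}
Put $t=\sigma+iy$ and
\[\Pi_j(y)=\frac{|B_j(t)|}{B_j(\sigma)}=\prod_{\nu=0}^j\left(1+\frac{\sin^2(r^\nu y/2)}{\sinh^2(r^\nu\sigma/2)}\right)^{-1/2}.\]
This is nonincreasing in $j,$ and $|B(t)|\le\Pi_j(y)B(\sigma)$ for every $j.$ Since $D$ is a power series in $e^{-t}$ with nonnegative coefficients, we also have
\[|B_j(t)D(r^jt)|\le\Pi_j(y)B(\sigma)S(r^j\sigma).\]
By \eqref{Sbound}, $S(r^j\sigma)\ll(r^j\sigma)^\gamma$ and $\sum_jS(r^j\sigma)\ll1.$ So \eqref{decomposition} gives, for every $J\ge1,$
\begin{equation}\label{minorsplit}
\frac{|B(t)|+|C(t)|}{B(\sigma)}\ll\sum_{j=0}^{J-1}(r^j\sigma)^\gamma\,\Pi_j(y)+\Pi_J(y).
\end{equation}

For $y$ on the minor arc define the integer $k$ by $\pi r^{-k-1}<|y|\le\pi r^{-k}.$ Since $|y|\ge\pi r^2\sigma,$ we have $0\le k\le L-2.$ For $\nu\le k$ we have $|\sin(r^\nu y/2)|\ge r^\nu|y|/\pi$ and $\sinh(r^\nu\sigma/2)\le r^\nu\sigma.$ Hence
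\begin{equation}\label{Pibound}
\Pi_j(y)\le\left(\frac{\pi\sigma}{|y|}\right)^{j+1}\qquad(0\le j\le k).
\end{equation}
Take $J=\max(k,1).$ Because $\pi\sigma/|y|\le r^{-2}$ and $\gamma\le1,$ the sum over $j$ in \eqref{minorsplit} is $O(\sigma^{1+\gamma}/|y|).$ Its integral over the minor arc is $O(\sigma^{1+\gamma}L).$

It remains to integrate $\Pi_J.$ By \eqref{Pibound}, the points $y$ with a given $k\ge1$ contribute at most
\[2\pi r^{-k}\,r^{(k+1)(k+1-L)}=2\pi r\,\sigma\,r^{-k(L-1-k)}\ll\sigma^2,\]
since $k(L-1-k)\ge L-2$ for $1\le k\le L-2.$ There are fewer than $L$ such $k.$ The points with $k=0$ contribute
\[\ll\sigma\int_{-\pi}^\pi\frac{\sigma\,dy}{\sigma+|\sin(ry/2)|}\ll\sigma^2L.\]
As $\sigma^2\le\sigma^{1+\gamma},$ the lemma follows.

\section{Proof of Theorem \ref{Singularity}}

Let $0<\epsilon\le1,$ and put $\tau=\epsilon+2\pi i$ and $\ell=|\tau|,$ so that $2\pi<\ell<7.$ The value $\Psi(\tau/q)$ depends only on the values of $B$ and $C$ along the ray through $\tau.$ We measure $C$ on this ray against $C(\tau)=C(\epsilon)$ by defining
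\[F_\epsilon(x)=\frac{C(x\tau)}{C(\epsilon)}\qquad(x>0).\]
The ray becomes vertical as $\epsilon\to0,$ so the estimates in fixed sectors no longer apply. In this section all implied constants are independent of $\epsilon.$

We make three observations. First, $|C(x\tau)|\le C(x\epsilon),$ so \eqref{realcomparison} and Lemma \ref{Bestimates}(a) give
\begin{equation}\label{largex}
F_\epsilon(x)\ll\epsilon^{\min(2,\,\log_rx)}\qquad(x\ge1).
\end{equation}
Second, it follows from this that
\begin{equation}\label{tail}
\sum_{d>r^2/x}\left|e^{-dx\tau}F_\epsilon(dx)\right|\ll\epsilon^2\sum_{d=1}^\infty e^{-dx\epsilon}\le\frac\epsilon x\qquad(x>0).
\end{equation}
Third, $(1-e^{-u})/u$ has no zero in $|u|\le4,$ so
\begin{equation}\label{smallfactor}
|1-e^{-x\tau}|=(1-e^{-\ell x})\,e^{O(x)}\qquad(0<x\le1/2).
\end{equation}
In terms of $F_\epsilon,$ equation \eqref{recursion} reads
\begin{equation}\label{Frecursion}
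(1-e^{-x\tau})F_\epsilon(x)=\frac1{C(\epsilon)}+\sum_{d\in\NN,\ d\ge r}e^{-dx\tau}F_\epsilon(dx).
\end{equation}
For $j\ge0$ we put
\[x_j=\frac1{qr^j},\qquad\zeta_j=e(-x_j),\qquad\omega_j=e(-r^{-j}).\]

\begin{lemma}\label{pointwise}
For every $x>0$ the limit $F_0(x)=\lim_{\epsilon\to0^+}F_\epsilon(x)$ exists. It is zero unless $1/x$ is an integer. Moreover
\[F_0(1/q)=\frac1{1-\zeta_0},\qquad F_0(r^{-j})=\prod_{\nu=1}^j\frac1{1-\omega_\nu}\quad(j\ge0).\]
\end{lemma}

\begin{proof}
We have $F_\epsilon(1)=1,$ and $F_0(x)=0$ for $x>1$ by \eqref{largex}. For $x<1$ we use induction on $\lceil\log_r(1/x)\rceil.$ By \eqref{tail} and the fact that $C(\epsilon)\to\infty,$ we may pass to the limit in \eqref{Frecursion}. Since $e(-x)\ne1,$ the limit $F_0(x)$ exists and
\[(1-e(-x))F_0(x)=\sum_{d\in\NN,\ 1<d\le1/x}e(-dx)F_0(dx).\]
If $F_0(x)\ne0,$ then by induction some $1/(dx)$ is an integer, and so is $1/x.$ When $x=1/q$ only the term $d=q$ survives. When $x=r^{-j}$ with $j\ge1$ we get
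\[(1-\omega_j)F_0(r^{-j})=\sum_{\nu=0}^{j-1}\omega_\nu F_0(r^{-\nu})=F_0(r^{-j+1}).\]
The last step holds for $j=1$ because $\omega_0=1,$ and for $j\ge2$ it follows from the first equality with $j-1$ in place of $j.$
\end{proof}

To sum these limits we need a uniform bound, which is proved in Section \ref{dominationproof}.

\begin{lemma}\label{domination}
For $0<x\le1/r$ we have
\[\sum_{d\in\NN,\ d>r}\left|e^{-dx\tau}F_\epsilon(dx)\right|\ll x^\gamma B(r\ell x).\]
\end{lemma}

By \eqref{Rseries}, $\Psi(t)B(t)=C(t)+B(t)\sum_{j\ge1}S(t/r^j).$ Taking $t=\tau/q$ gives
\begin{equation}\label{keyseries}
\frac{\Psi(\tau/q)B(\tau/q)}{C(\epsilon)}=F_\epsilon(1/q)+\sum_{j=1}^\infty\frac{D(x_j\tau)}{C(\epsilon)}\prod_{\nu=1}^{j-1}(1-e^{-x_\nu\tau}).
\end{equation}
Here
\[\frac{D(x_j\tau)}{C(\epsilon)}=\sum_{m\in\NN^*}e^{-mx_j\tau}F_\epsilon(mx_j),\]
which is $O(x_j^\gamma B(\ell x_{j-1}))$ by Lemma \ref{domination}. By \eqref{smallfactor}, the product in \eqref{keyseries} is
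\[\ll\prod_{\nu=1}^{j-1}(1-e^{-\ell x_\nu})=\frac{B(\ell/q)}{B(\ell x_{j-1})}.\]
So the $j$th term of \eqref{keyseries} is $O_q(r^{-j\gamma}),$ and we may let $\epsilon\to0$ term by term.

Since $q$ is prime, the only $m\in\NN^*$ for which $1/(mx_j)$ is an integer is $m=q.$ Lemma \ref{pointwise} and \eqref{tail} therefore show that $D(x_j\tau)/C(\epsilon)\to\omega_jF_0(r^{-j}).$ Hence $\kappa_q$ exists, and
\[(1-\zeta_0)\kappa_q=\sum_{j=0}^\infty\omega_jT_j,\qquad T_j=\prod_{\nu=1}^j\frac{1-\zeta_{\nu-1}}{1-\omega_\nu}.\]

We now show that this sum is not zero. The series $\sum T_j$ converges absolutely, because $|T_{j+1}/T_j|\to r/q<1.$ We have $(1-\omega_{j+1})T_{j+1}=(1-\zeta_j)T_j$ and $1-\omega_0=0.$ Summing over $j$ gives $\sum(1-\omega_j)T_j=\sum(1-\zeta_j)T_j,$ and therefore
\[(1-\zeta_0)\kappa_q=\sum_{j=0}^\infty\zeta_jT_j.\]
In this form all the terms lie in one half plane. Indeed, $1-e(-x)=2i\,e(-x/2)\sin\pi x,$ and all the sines which occur in $T_j$ are positive. Adding up the arguments, we find
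\[T_j=|T_j|\,e\left(\alpha(1-r^{-j})\right),\qquad \zeta_jT_j=|T_j|\,e\left(\alpha-\beta r^{-j}\right),\]
where
\[\alpha=\frac{q-r}{2q(r-1)},\qquad\beta=\alpha+\frac1q=\frac{q+r-2}{2q(r-1)}.\]
Since $q(r-1)-(q+r-2)=(q-1)(r-2)\ge0,$ we have $0<\beta\le1/2.$ Thus
\[\Im\left(e(-\alpha)(1-\zeta_0)\kappa_q\right)=-\sum_{j=0}^\infty|T_j|\sin\left(2\pi\beta r^{-j}\right)<0,\]
because the sine is nonnegative for $j=0$ and positive for $j\ge1.$ This proves that $\kappa_q\ne0.$

It remains to deduce that $\Psi$ and $\Omega$ blow up. The function $G(\tau/q)$ has a finite nonzero limit as $\epsilon\to0,$ so $|\Omega(\tau/q)|\asymp_q C(\epsilon)\to\infty.$ For $\Psi$ we need an upper bound on $B(\tau/q).$ Since $q\nmid r^\nu,$ we have $|1-e^{-r^\nu\tau/q}|\ge\sin(\pi/q)$ for each of the $O(\log(2/\epsilon))$ indices with $r^\nu\epsilon\le1.$ The product of the remaining factors of $B(\tau/q)$ has modulus at most $B(1/q).$ Hence $B(\tau/q)\ll_q\epsilon^{-A}$ for some $A$ depending on $q.$ For small $\epsilon$ it follows that
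\[|\Psi(\tau/q)|\gg_q\epsilon^AC(\epsilon)\ge\epsilon^AB(\epsilon),\]
and this tends to infinity by Lemma \ref{Bestimates}(a). The theorem is proved.

\subsection{Proof of Lemma \ref{domination}}\label{dominationproof}
We first show that $F_\epsilon(x)\ll1$ for $x\ge1/r.$ By \eqref{largex} we may assume $1/r\le x\le1.$ The right side of \eqref{recursion} is a power series in $e^{-t}$ with nonnegative coefficients. Together with \eqref{realcomparison} this gives
\[|(1-e^{-x\tau})C(x\tau)|\le(1-e^{-x\epsilon})C(x\epsilon)\ll(1-e^{-x\epsilon})B(x\epsilon)=B(rx\epsilon).\]
In this range $|1-e^{-x\tau}|\gg\epsilon+1-x.$ So Lemma \ref{Bestimates}(a), with $\lambda=rx,$ yields
\[F_\epsilon(x)\ll\frac{\epsilon^{1+\log_rx}}{\epsilon+1-x}.\]
If $1-x\le\sqrt\epsilon,$ the numerator is $O(\epsilon).$ If $1-x>\sqrt\epsilon$ and $x\ge r^{-1/2},$ the numerator is at most $\sqrt\epsilon.$ If $x<r^{-1/2},$ the numerator is at most $1$ and the denominator is bounded below. In each case the quotient is bounded.

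Now define
\[K(x)=\max\left(1,\ \sup_{y\ge x}\frac{|F_\epsilon(y)|}{B(\ell y)}\right).\]
We have just shown that $K(1/r)\ll1.$ Let $0<x\le1/r.$ For $d\le r^2/x$ we have $e^{-d\ell x}\gg1,$ so Lemma \ref{Bestimates}(c) gives
\[\sum_{d\in\NN,\ r<d\le r^2/x}|F_\epsilon(dx)|\ll K(rx)\sum_{d\in\NN,\ d>r}e^{-d\ell x}B(d\ell x)\ll x^\gamma K(rx)B(r\ell x).\]
The larger $d$ are covered by \eqref{tail}, and $1\le 1/x\ll xB(r\ell x)$ by Lemma \ref{Bestimates}(a). Therefore
\begin{equation}\label{almost}
\frac1{C(\epsilon)}+\sum_{d\in\NN,\ d>r}\left|e^{-dx\tau}F_\epsilon(dx)\right|\ll x^\gamma K(rx)B(r\ell x).
\end{equation}
The term $d=r$ in \eqref{Frecursion} has modulus at most $K(rx)B(r\ell x).$ Using \eqref{smallfactor} and $B(r\ell x)=(1-e^{-\ell x})B(\ell x),$ we conclude that
\[|F_\epsilon(x)|\le\left(1+O(x^\gamma)\right)K(rx)B(\ell x).\]
Hence $K(r^{-k-1})\le(1+O(r^{-k\gamma}))K(r^{-k})$ for $k\ge1.$ So $K$ is bounded, uniformly in $\epsilon,$ and the lemma follows from \eqref{almost}.

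\end{document}
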